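\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[small]{titlesec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\smi}{\textsf{SmithRule}}
\newcommand{\pro}{\textsf{ProportionalSharing}}
\newcommand{\equ}{\textsf{EqualSharing}}
\newcommand{\rand}{\textsf{Rand}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\title{\bf Charging Arguments for MinSum Coordination Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the price of anarchy bounds of Cole,
Correa, Gkatzelis, Mirrokni and Olver for the weighted sum of completion times
on unrelated machines. We write the delays between jobs as an integral over
pairs of moments in time, and divide the integrand between the two moments.

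First, dividing along a straight line gives the bounds of $4$ for Smith's Rule
and $2.618$ for \pro. A discrete version gives $2.5$ for unit weights.

Next, we prove the main theorem: the randomized policy \rand\ has price of
anarchy at most $32/15$, and this improves to a tight $\pi/2$ when the weighted
processing times are negligible. The original proof uses the total positivity
of the Hilbert matrix and an inequality of Chung, Hajela and Seymour. Ours
needs only that squares are nonnegative, together with elementary integrals.
In particular, it contains a three-line proof of that inequality.
\end{abstract}

\section{Introduction}

When jobs choose their own machines, a system designer controls only the way
each machine serves the jobs that come to it. A choice of such local policies
is a \emph{coordination mechanism}~\cite{CKN09}. It is judged by its
\emph{price of anarchy}~\cite{KP99}, the worst ratio between the cost of an
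equilibrium and the cost of an optimal schedule. For unrelated machines and
the weighted sum of completion times, Cole, Correa, Gkatzelis, Mirrokni and
Olver~\cite{CCGMO} showed that several natural policies keep this ratio
constant.

Their proofs, like most in the area, have two steps~\cite{R09}. The first
bounds the equilibrium cost by what the jobs would pay if each moved alone to
its machine in the optimum. The second bounds these payments by a combination
of the optimal cost and the equilibrium cost. For the second step, Cole et al.\
embed assignments in an inner product space chosen for the policy. For their
best policy, \rand, they make the ratios of processing time to weight integral,
and obtain the inner product from the total positivity of the Hilbert matrix.
To reach $\pi/2$ they then compare two norms by a theorem of Chung, Hajela and
Seymour~\cite{CHS88}. That theorem was first derived from Hilbert's
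inequalities. The alternative proof in~\cite{CCGMO} uses the KKT conditions of
a concave program and a series summed by complex analysis.

In this paper we work on the time axes of the schedules instead. A pair of
jobs corresponds to a rectangle of pairs $(s,t)$, where one job runs at time
$s$ and the other at time $t$. We spread the delay between the two jobs over
this rectangle and charge each point to $s$ or to $t$, or partly to both. If
every moment receives a charge proportional to its distance from time zero,
the charges add up to weighted completion times.

\paragraph{Our Results.}
The main theorem we prove is the bound for \rand\ (Theorem~\ref{thm:rand}),
which is the best guarantee in~\cite{CCGMO} and has the longest proof there.
We obtain all of it: $32/15$ in general, $\pi/2$ for negligible processing
times (with an explicit error term), and the tightness of $\pi/2$. The chief
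saving is in Lemma~\ref{lem:single}, where the constant $\pi/2$ comes from
dividing the point $(s,t)$ in the ratio $s^2:t^2$. This needs no optimization
over instances and no sorting of the jobs. We keep one feature of the original
argument, an inequality for a positive semidefinite form, and verify it in one
line for arbitrary real data.

On the way we prove the other three upper bounds of~\cite{CCGMO}: $4$ for
\smi, $(3+\sqrt5)/2$ for \pro, and $5/2$ for \equ. These use no quadratic
inequality and no mathematical program. Appendix~\ref{app:lower} shows that
the last two are tight. All the upper bounds hold for mixed and correlated
equilibria as well. We do not revisit the results of~\cite{CCGMO} on lower
bounds for whole classes of policies, on potential functions, or on
approximation algorithms.

\paragraph{Other Related Work.}
Kashaev~\cite{K26} derives the constants $4$, $2.618$ and $32/15$, in a more
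general congestion model, by fitting the dual of a semidefinite program in the
inner product spaces of~\cite{CCGMO}. Bhattacharya et al.~\cite{BIKM14} analyze
a broad class of policies, and Kulkarni and Mirrokni~\cite{KM15} bound the
price of anarchy through LP and Fenchel duality.

The closest relative of our Lemma~\ref{lem:cut} is the dual fitting argument of
Anand, Garg and Kumar~\cite{AGK12}, as applied to greedy algorithms
in~\cite{GMUX,J22}. The idea of comparing one schedule at time $s$ with another
at time $2s$ belongs to this line of work, and the lemma is a direct form of it
with the linear program removed. The quantity $M$ below is the weighted mean
busy time~\cite{G97}; its relation to \pro\ is also known (see~\cite{JLM24}).

Several other ingredients are borrowed. The cost formulas for the policies,
Lemma~\ref{lem:single}(a), and the multipliers in the proof of
Theorem~\ref{thm:rand} are from~\cite{CCGMO}. The integral in
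Lemma~\ref{lem:cross} is the classical way to write the Hilbert matrix as a
Gram matrix (see~\cite{C83}). Inequality~\eqref{eq:parallel} is the familiar
minimum principle for resistors in parallel, and choosing weights to fit an
extremal function is the usual method for inequalities of Hilbert's
type~\cite[Ch.~IX]{HLP}. The tight example for $\pi/2$ is that of Gonnet, Munro
and Suwanda~\cite{GMS81}. These credits are for attribution only: every fact we
use is proved below or is standard.

\section{Preliminaries}\label{sec:prelim}

Each job $j$ has a weight $w_j>0$ and a processing time $p_{ij}$ on machine
$i$. It chooses a machine on which this time is finite, so as to minimize its
(expected) weighted completion time $w_jc_j$. For an assignment $\vec x$ and a
policy $\alpha$, the social cost $C^\alpha(\vec x)$ is the sum of these costs.
We fix an optimal schedule, with cost $\OPT$ and assignment $\vec x^*$. We may
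take it to have no idle time and no preemption, since running the jobs of a
machine consecutively, in order of completion, delays none of them. We write
$\eta(\vec x^*)=\sum_j w_jp_{x_j^*j}$.

When one machine $i$ is under discussion, we write $p_j$ for $p_{ij}$ and call
$d_j=w_j/p_j$ the \emph{density} of $j$. Jobs with $p_j=0$ finish at once and
delay nobody, so we ignore them. The policies are as follows.
\begin{description}
\item[\smi\ (SR)~\cite{S56}:] The jobs run in order of nonincreasing density,
with ties broken arbitrarily.
\item[\pro\ (PS):] The unfinished jobs share the machine in proportion to their
weights. With unit weights, this policy is called \equ.
\item[\rand\ (R):] The jobs run in a random order in which $k$ precedes $j$ with
probability $d_k/(d_j+d_k)$. One way to achieve this is to sort by independent
exponential variables with rates $d_j$.
\end{description}

Let $X$ and $Y$ be the sets of jobs that a machine receives under $\vec x$ and
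$\vec x^*$; they may overlap. Let $C^\alpha(X)$ and $C^*(Y)$ be the
contributions of this machine to $C^\alpha(\vec x)$ and $\OPT$, and let
$\eta(Y)=\sum_{j\in Y}w_jp_j\le C^*(Y)$. Let $D^\alpha(X,Y)$ be the sum, over
$j\in Y$, of the cost of $j$ when the machine holds $X\cup\{j\}$. At a Nash
equilibrium $\vec x$, no job gains by moving to its machine in $\vec x^*$, so
$C^\alpha(\vec x)$ is at most the sum of $D^\alpha(X,Y)$ over all machines.
Hence, if $\mu<1$ and every machine satisfies
\begin{equation}\label{eq:smooth}
D^\alpha(X,Y)\le\lambda\,C^*(Y)+\mu\,C^\alpha(X),
\end{equation}
then the price of anarchy is at most $\lambda/(1-\mu)$. We prove such
inequalities for every $X$, so taking expectations extends the bounds to mixed
and (coarse) correlated equilibria~\cite{R09}.

Finally, suppose that the jobs of a set $S$ run consecutively from time zero.
Let $\delta_S(t)$ be the density of the job running at time $t$, and $0$ after
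the last job ends. Since job $j$ occupies the interval $[c_j-p_j,c_j]$,
\begin{equation}\label{eq:moment}
M(S):=\int_0^\infty t\,\delta_S(t)\,dt=\sum_{j\in S}w_j\bigl(c_j-\tfrac12p_j\bigr).
\end{equation}
We run $X$ in the order of \smi, and $Y$ as in the optimal schedule. Thus
$M(X)\le C^{SR}(X)$ and $M(Y)=C^*(Y)-\frac12\eta(Y)$.

\section{A Non-Preemptive Coordination Mechanism}

The delays under the deterministic policies are expressed by
\[
q_{jk}=\min\{w_jp_k,\,w_kp_j\}=p_jp_k\min\{d_j,d_k\},
\qquad Q(X,Y)=\sum_{j\in Y}\sum_{k\in X}q_{jk}.
\]
The following lemma holds for any two sets of jobs, run in any orders.

\begin{lemma}\label{lem:cut}
For every $\gamma>0$, we have $Q(X,Y)\le\gamma M(Y)+\frac1\gamma M(X)$.
If $X$ runs in order of nonincreasing density, then $Q(X,X)=2M(X)$.
\end{lemma}
\begin{proof}
The points $(s,t)$ such that $j\in Y$ runs at time $s$ and $k\in X$ runs at
time $t$ form a rectangle of area $p_jp_k$. Cutting the positive quadrant along
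the line $t=\gamma s$, we get
\[
Q(X,Y)=\iint\min\{\delta_Y(s),\delta_X(t)\}\,ds\,dt
\le\iint_{t\le\gamma s}\delta_Y(s)\,ds\,dt+\iint_{t>\gamma s}\delta_X(t)\,ds\,dt
=\gamma M(Y)+\tfrac1\gamma M(X).
\]
Equality holds when $\gamma=1$ and $\delta_Y=\delta_X$ is nonincreasing.
\end{proof}

\begin{theorem}\label{thm:smith}
On unrelated machines, \smi\ has price of anarchy at most $4$.
\end{theorem}
\begin{proof}
A job $k$ that precedes $j$ has $d_k\ge d_j$, and so adds $w_jp_k=q_{jk}$ to
the cost of $j$. By Lemma~\ref{lem:cut} with $\gamma=2$,
\[
D^{SR}(X,Y)\le Q(X,Y)+\eta(Y)\le 2M(Y)+\eta(Y)+\tfrac12M(X)
\le 2C^*(Y)+\tfrac12C^{SR}(X).\qedhere
\]
\end{proof}

Correa and Queyranne~\cite{CQ12} give instances on which the ratio
approaches~$4$.

\section{Mechanisms with Preemption and Randomization}

\subsection{Preemptive Coordination Mechanism}

Under \pro, by the time job $j$ ends, a job $k$ on the same machine has
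received $\min\{p_k,\,p_jw_k/w_j\}$ units of processing. The cost of $j$ is
therefore $\sum_k q_{jk}$, summed over all jobs $k$ on the machine, $j$
included. As $q_{jj}=w_jp_j$, this gives
\begin{equation}\label{eq:ps}
C^{PS}(X)=Q(X,X),\qquad D^{PS}(X,Y)\le Q(X,Y)+\eta(Y).
\end{equation}

\begin{theorem}\label{thm:ps}
Let $\phi=(1+\sqrt5)/2$. On unrelated machines, \pro\ has price of anarchy at
most $\phi^2=(3+\sqrt5)/2$. This is tight even for restricted related machines.
\end{theorem}
\begin{proof}
By~\eqref{eq:ps} and Lemma~\ref{lem:cut}, $M(X)=\frac12C^{PS}(X)$. Taking
$\gamma=\phi<2$ in the lemma and using $\eta(Y)\le C^*(Y)$,
\[
D^{PS}(X,Y)\le\phi\,C^*(Y)+\bigl(1-\tfrac\phi2\bigr)\eta(Y)+\tfrac1{2\phi}C^{PS}(X)
\le\bigl(1+\tfrac\phi2\bigr)C^*(Y)+\tfrac1{2\phi}C^{PS}(X).
\]
The resulting bound is $(1+\frac\phi2)/(1-\frac1{2\phi})=\phi^2$. For
tightness, see Appendix~\ref{app:lower}.
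\end{proof}

For unit weights, we cut a grid instead of the quadrant.

\begin{theorem}\label{thm:es}
On unrelated machines with unit weights, \equ\ has price of anarchy at most
$5/2$. This is tight even for restricted related machines.
\end{theorem}
\begin{proof}
Let $u_1,u_2,\dots$ be the processing times in $Y$, listed from the last job to
the first, and let $v_1\ge v_2\ge\cdots$ be those in $X$. Then
\[
C^*(Y)=\sum_a a\,u_a,\qquad C^{PS}(X)=\sum_b(2b-1)v_b,\qquad
Q(X,Y)=\sum_{a,b}\min\{u_a,v_b\}.
\]
Take three copies of each $u_a$, labeled $r=3a-2,\,3a-1,\,3a$. For copy $r$,
bound $\min\{u_a,v_b\}$ by $u_a$ if $r\ge2b$, and by $v_b$ otherwise. Then
$v_b$ is charged at most $2b-1$ times, and copy $r$ at most $\lfloor
r/2\rfloor$ times. So $u_1$ is charged at most $2$ times, $u_2$ at most $7$
times, and any other $u_a$ at most $(9a-3)/2$ times. In each case this is at
most $5a-3$, so $3Q(X,Y)\le5C^*(Y)-3\eta(Y)+C^{PS}(X)$. With~\eqref{eq:ps},
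this is~\eqref{eq:smooth} for $\lambda=5/3$ and $\mu=1/3$. For tightness, see
Appendix~\ref{app:lower}.
\end{proof}

\subsection{Randomized Coordination Mechanism}

We now come to the main theorem.

\begin{theorem}\label{thm:rand}
On unrelated machines, every Nash equilibrium $\vec x$ under \rand\ satisfies
\[
C^R(\vec x)\le\tfrac{32}{15}\,\OPT
\qquad\text{and}\qquad
C^R(\vec x)\le\tfrac\pi2\,\OPT+\bigl(2-\tfrac\pi4\bigr)\eta(\vec x^*).
\]
In particular, the ratio is at most $\pi/2+o(1)$ when
$\eta(\vec x^*)=o(\OPT)$, and this is tight.
\end{theorem}

A job $k\ne j$ on the same machine adds $w_jp_kd_k/(d_j+d_k)$ to the expected
cost of $j$. Accordingly, for all $j$ and $k$ we let
\[
h_{jk}=\frac{w_jw_k}{d_j+d_k}=p_jp_k\,\frac{d_jd_k}{d_j+d_k},
\qquad H(X,Y)=\sum_{j\in Y}\sum_{k\in X}h_{jk}.
\]
Since $h_{jj}=\frac12w_jp_j$, we have
\begin{equation}\label{eq:rand}
C^R(X)=H(X,X)+\tfrac12\eta(X),\qquad D^R(X,Y)\le H(X,Y)+\eta(Y).
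\end{equation}

\paragraph{Separating the two assignments.}
We first remove the term that involves both $X$ and $Y$.

\begin{lemma}\label{lem:cross}
For every $\gamma>0$, we have
$D^R(X,Y)\le\gamma H(Y,Y)+\eta(Y)+\frac1{4\gamma}C^R(X)$.
\end{lemma}
\begin{proof}
Let $F_S(z)=\sum_{j\in S}w_je^{-d_jz}$. Integrating term by term gives
$H(S,T)=\int_0^\infty F_SF_T\,dz$ for any sets $S$ and $T$. Now integrate
$F_XF_Y\le\gamma F_Y^2+\frac1{4\gamma}F_X^2$ and apply~\eqref{eq:rand}.
\end{proof}

\paragraph{Charging on a single machine.}
It remains to bound $H(Y,Y)$. We do so in two ways, one for each bound in the
theorem.

\begin{lemma}\label{lem:single}
For any set $Y$ of jobs, run in any order,
\[
\textup{(a)}\quad H(Y,Y)\le2M(Y)-\tfrac12\eta(Y),
\qquad\qquad
\textup{(b)}\quad H(Y,Y)\le\tfrac\pi2M(Y).
\]
\end{lemma}
\begin{proof}
(a) We have $h_{jk}\le q_{jk}$ for all $j,k$, and
$h_{jj}=q_{jj}-\frac12w_jp_j$. Sum these and apply Lemma~\ref{lem:cut} to two
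copies of $Y$, with $\gamma=1$.

(b) For $u,v>0$ and any real $\theta$,
\begin{equation}\label{eq:parallel}
\frac{uv}{u+v}\le\theta^2u+(1-\theta)^2v,
\end{equation}
because the difference is $(\theta u-(1-\theta)v)^2/(u+v)$. Write
$\delta=\delta_Y$ and $P=\sum_{j\in Y}p_j$. Taking $\theta=s^2/(s^2+t^2)$ at
the point $(s,t)$, and using the symmetry between $s$ and $t$,
\begin{align*}
H(Y,Y)&=\int_0^P\!\!\int_0^P\frac{\delta(s)\delta(t)}{\delta(s)+\delta(t)}\,dt\,ds
\le\int_0^P\!\!\int_0^P\frac{s^4\delta(s)+t^4\delta(t)}{(s^2+t^2)^2}\,dt\,ds\\
&\le2\int_0^P\delta(s)\int_0^\infty\frac{s^4}{(s^2+t^2)^2}\,dt\,ds
=2\int_0^P\delta(s)\,\frac{\pi s}{4}\,ds=\tfrac\pi2M(Y).
\end{align*}
The inner integral equals $s\int_0^\infty(1+z^2)^{-2}\,dz=\pi s/4$.
\end{proof}

If $Y$ runs in order of nonincreasing density, part (b) reads
$H(Y,Y)\le\frac\pi4Q(Y,Y)$, which is the inequality of Chung, Hajela and
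Seymour~\cite{CHS88}. Our $\theta$ is chosen to make~\eqref{eq:parallel} an
equality for $\delta(t)=1/t^2$, the limiting profile of the tight example
below.

\paragraph{The upper bounds and their tightness.}
The theorem now follows by substitution.

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Recall that $M(Y)=C^*(Y)-\frac12\eta(Y)$. Lemma~\ref{lem:cross} with
$\gamma=2/3$ and Lemma~\ref{lem:single}(a) give
\[
D^R(X,Y)\le\tfrac23\bigl(2C^*(Y)-\tfrac32\eta(Y)\bigr)+\eta(Y)+\tfrac38C^R(X)
=\tfrac43C^*(Y)+\tfrac38C^R(X).
\]
The price of anarchy is thus at most $\frac43/\frac58=\frac{32}{15}$.
Lemma~\ref{lem:cross} with $\gamma=1/2$ and Lemma~\ref{lem:single}(b) give
\[
D^R(X,Y)\le\tfrac\pi4C^*(Y)+\bigl(1-\tfrac\pi8\bigr)\eta(Y)+\tfrac12C^R(X),
\]
and summing over the machines yields the second bound.

For tightness, take a single machine, so that the only assignment $\vec x$ is
an equilibrium, and take $w_j=1$ and $p_j=1/j^2$ for $j=1,\dots,n$. Running the
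shortest job first is optimal, so $\OPT=\sum_jj\,p_j=\sum_j1/j\to\infty$,
whereas $\eta(\vec x^*)=\sum_j1/j^2<2$. Here $h_{jk}=1/(j^2+k^2)$, so
by~\eqref{eq:rand},
\[
C^R(\vec x)=\sum_{j=1}^n\Bigl(\,\sum_{k=0}^{j-1}\frac2{j^2+k^2}-\frac1{j^2}\Bigr)
\ge\sum_{j=1}^n\int_0^j\frac{2\,dz}{j^2+z^2}\;-\;2=\tfrac\pi2\,\OPT-2.\qedhere
\]
\end{proof}

\section{Concluding remarks}

The constant $32/15=2.1333\ldots$ is not tight. Combining parts (a) and (b) of
Lemma~\ref{lem:single} with weights $0.9$ and $0.1$ gives
$H(Y,Y)\le1.9571\,C^*(Y)-1.4285\,\eta(Y)$. Lemma~\ref{lem:cross} with
$\gamma=0.7$ and the inequality $\eta(Y)\le C^*(Y)$ then
give~\eqref{eq:smooth} with $\lambda=1.3701$ and $\mu=5/14$. So the price of
anarchy of \rand\ is below $2.132$. We leave its exact value open. A sharper
bound might come from a choice of $\theta$ that takes account of the boundaries
between jobs.

\appendix

\section{Lower Bounds}\label{app:lower}

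In the restricted related model, each job has a size and a set of allowed
machines, and its processing time is its size divided by the speed of the
machine. The two instances below follow the load balancing constructions of
Caragiannis et al.~\cite{CFKKM}, to which Cole et al.\ refer for tightness. In
both, the jobs on any one machine have equal densities, so under \pro\ they
finish together.

\paragraph{Tightness of Theorem~\ref{thm:ps}.}
For $j=1,\dots,n$, machine $j$ has speed $\phi^{2j}$, and job $j$ has size and
weight $\phi^j$. Job $j<n$ may use machines $j$ and $j+1$, and job $n$ only
machine $n$. Assign each job $j$ to machine $j$. It finishes at time
$\phi^{-j}$, and after moving it would finish at time
$(\phi^j+\phi^{j+1})/\phi^{2j+2}=\phi^{-j}$. This is therefore an equilibrium,
of cost $n$. Moving every job $j<n$ to machine $j+1$, and running job $n$ last,
costs $(n-1)\phi^{-2}+\phi$. The ratio of these costs tends to $\phi^2$.

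\paragraph{Tightness of Theorem~\ref{thm:es}.}
The machines are the nodes of a complete binary tree of depth $\ell\ge1$, with
a path of $\ell$ further nodes attached below each leaf. All jobs have unit
size and weight. Each edge is a job that may use either endpoint, and the last
node of each path holds one more job that cannot move. A machine at depth $r$
takes time $\tau_r$ per job, where
\[
\tau_r=(2/3)^r\quad(0\le r<\ell),\qquad
\tau_r=(2/3)^{\ell-1}2^{\ell-r}\quad(\ell\le r\le2\ell).
\]
Assign each edge to its endpoint nearer the root. Machines at depth below
$\ell$ then hold two jobs, and the others hold one. This is an equilibrium,
since $2\tau_r=3\tau_{r+1}$ for $r<\ell-1$, $2\tau_{\ell-1}=2\tau_\ell$, and
$\tau_r=2\tau_{r+1}$ for $\ell\le r<2\ell$. Its cost is $4A+B$, where
\[
A=\sum_{r<\ell}2^r\tau_r=3\bigl((4/3)^\ell-1\bigr),\qquad
B=2^\ell\sum_{r=\ell}^{2\ell}\tau_r=3\,(4/3)^\ell\bigl(1-2^{-\ell-1}\bigr).
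\]
If each edge goes to its other endpoint, only the last nodes of the paths hold
more than one job, so $\OPT\le A+B+2^{\ell+1}\tau_{2\ell}\le A+B+2$. As
$\ell\to\infty$, the ratio $(4A+B)/(A+B+2)$ tends to $5/2$.

\end{document}
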